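\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cK}{\mathcal K}
\begin{document}

\title{Exact transition temperature of the interlayer pair tunneling model with c-axis disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baskaran argued that in the interlayer pair tunneling model with a random interlayer hopping $t_\perp$ the transition temperature is $T_c\approx J/4$, where $J=\langle t_\perp\rangle^2/t$. We determine $T_c$ for the same reduced Hamiltonian without a mean field approximation. For disorder with summable correlations, and under a sign condition on the couplings, we prove that long range order is present exactly when an explicit linear operator has an eigenvalue larger than one, and that the transition is continuous. At weak coupling this gives a universal law, $\ln(T_c/T_0)=\Phi(J/T_c)$, where $\Phi$ is explicit and $T_0$ is the transition temperature without resonant tunneling. For $J\gg T_0$ the law reads $T_c\simeq(8e^\gamma JT_0/\pi)^{1/2}$. Thus $T_c$ is linear in $|\langle t_\perp\rangle|$, not quadratic, and the BCS exponent is halved. Without in-plane attraction we prove the optimal bound $T_c\le\langle t_\perp^2\rangle/4t$. It is approached by large domains in which the hopping averages to zero.
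\end{abstract}

\maketitle

\section{Introduction}

The interlayer pair tunneling (ILPT) mechanism of Wheatley, Hsu and Anderson \cite{wha} supposes that singlet pairs move coherently between adjacent layers while single electrons do not. In its BCS-like form \cite{csas} the tunneling amplitude $T_J$ is diagonal in momentum, and mean field theory gives $T_c\approx T_J/4$. Baskaran \cite{gb} asked what happens when the one electron hopping $t_\perp$ between the layers is random. He separated pair tunneling into a resonant (diagonal) part and a non resonant part. From a Cooper pair analysis he concluded that the first fixes the transition temperature:
\begin{equation}
T_c\approx J/4,\qquad J=\langle t_\perp\rangle^2/t. \label{old}
\end{equation}
Here $t$ is the in-plane hopping, the average is spatial, and $k_B=1$. He offered this as a semi-quantitative theorem. He noted that the diagonal term cannot produce order alone, but expected a weak off-diagonal coupling to be enough to realize (\ref{old}).

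Later work took two directions. Fj{\ae}restad and Sudb{\o} \cite{fs} solved the mean field gap equation numerically for a tunneling kernel broadened in momentum. Following Anderson and Strong \cite{as}, Sarker and Anderson \cite{sa} treated the diagonal term exactly in the clean bilayer and found two new Fermi surfaces for charge $2e$ excitations. They added an in-plane attraction, assuming a real, layer independent order parameter, and noted that $T_c$ is enhanced, but gave no formula for it. We know of no determination of $T_c$ with the diagonal term treated exactly, with or without disorder. Computing a pair susceptibility is not enough for this purpose. In the Hatsugai--Kohmoto model, whose interaction is also diagonal in momentum, the superconducting transition can be of first order and is then missed by the susceptibility \cite{hk}.

This paper has three aims:
i) to prove a necessary and sufficient condition for long range order in Baskaran's disordered Hamiltonian (Theorem 1);
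ii) to derive the law that replaces (\ref{old}) at weak coupling (Theorem 2), which for $J\gg T_0$ is
\begin{equation}
T_c\simeq\Big(\frac{8e^\gamma}{\pi}\Big)^{1/2}|\langle t_\perp\rangle|\Big(\frac{T_0}{t}\Big)^{1/2}, \label{new}
\end{equation}
where $\gamma$ is Euler's constant and $T_0$ is the transition temperature with $J$ set to zero; and
iii) to find the largest $T_c$ that tunneling alone can produce (Theorem 3).
The relation to the theorems of Baskaran and Anderson is discussed at the end.

\section{Resonant pair tunneling and the pair susceptibility}

\subsection{The Hamiltonian}

Take two periodic square layers $\alpha=1,2$ with $N$ sites each. The band energy $\xi_k=\xi_{-k}$, measured from a fixed chemical potential, is continuous and vanishes somewhere. Put $b_{\alpha k}=c_{\alpha,-k\downarrow}c_{\alpha k\uparrow}$. The four orbitals $(\alpha,k\uparrow)$, $(\alpha,-k\downarrow)$ form the \emph{cell} $k$, and $n_k$ counts its electrons. Up to a constant, the Hamiltonian of Ref.~\cite{gb} is
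\begin{equation}
H=\sum_k\xi_k(n_k-2)-\sum_{kk'}\frac{|\tilde t_\perp(k-k')|^2}{t}\,(b_{1k}^\dagger b_{2k'}+\text{h.c.})-\frac1N\sum_{\alpha kk'}V(k,k')\,b^\dagger_{\alpha k}b_{\alpha k'}, \label{H}
\end{equation}
where $\tilde t_\perp(q)=N^{-1}\sum_r t_\perp(r)e^{-iq\cdot r}$, $t_\perp(r)$ is real, and $t>0$. We take $V$ to be a finite sum of terms $V_aw_a(k)w_a(k')$, with $V_a$ real and $w_a$ real and Riemann integrable. Positive $V$ is attractive. The BCS shell interaction and $d$-wave interactions are included.

Let $\Gamma_N(r)=N^{-1}\sum_{r'}t_\perp(r')t_\perp(r'+r)-\tilde t_\perp(0)^2$, with $r$ in the periodic box centered at the origin. We assume throughout:
\begin{itemize}
\item[(A)] As $N\to\infty$, $\tilde t_\perp(0)\to\langle t_\perp\rangle$ and $\max_r|\Gamma_N(r)-\Gamma(r)|\to0$, where $\sum_{r\in\mathbb Z^2}|\Gamma(r)|<\infty$.
\item[(B)] Either $\Gamma(r)\ge0$ for all $r$, or $V(k,k')\ge0$ for all $k,k'$.
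\end{itemize}
We write $\sigma^2=\Gamma(0)$, so that $\langle t_\perp^2\rangle=\langle t_\perp\rangle^2+\sigma^2$. Condition (A) holds almost surely for bounded, independent, identically distributed hoppings on single sites or on blocks of fixed size. Indeed, each variable changes $\Gamma_N(r)$ by $O(1/N)$, so the bounded differences inequality \cite{mcd} and a union bound over $r$ apply. In both cases $\Gamma\ge0$.

Label pair modes by $i=(\alpha,k)$. In any state the matrix $\langle b_i^\dagger b_j\rangle$ is positive and has trace at most $2N$. Hence $\sum A_{ij}b_i^\dagger b_j$ is monotone in the Hermitian matrix $A$, and its norm is at most $2N\|A\|$. The off-diagonal tunneling matrix in (\ref{H}) is a convolution with eigenvalues $\Gamma_N(r)/t$. By (A), therefore, $H=H_0-W$ up to an operator of norm $o(N)$, where
\begin{gather}
H_0=\sum_kh_k,\qquad h_k=\xi_k(n_k-2)-J(b_{1k}^\dagger b_{2k}+\text{h.c.}),\\
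W=\sum_{ij}\cK_{ij}b_i^\dagger b_j,\qquad
\cK=\frac1N\begin{pmatrix}V&S\\S&V\end{pmatrix},\qquad
S(k,k')=\frac1t\sum_r\Gamma(r)e^{-i(k-k')\cdot r}.
\end{gather}
The resonant tunneling is in $H_0$, and the non resonant tunneling is $S$. Since $\Gamma$ is a positive definite function, $S(k,k')\ge0$. The trace norm $\|\cK\|_1$ is bounded uniformly in $N$.

\subsection{One cell}

We drop the label $k$. The sixteen levels of $h$ are known \cite{sa}. The empty and full states have energies $\mp2\xi$. The even and odd one pair states have energies $\mp J$. The remaining levels are $-\xi$, $\xi$ and $0$, each four times.

Define $\chi_{\alpha\alpha'}=\int_0^{1/T}\langle b_\alpha(\tau)b_{\alpha'}^\dagger\rangle d\tau$. Then $\chi=\chi_{11}+\chi_{12}$ is the susceptibility of $B=(b_1+b_2)/\sqrt2$. The operator $B^\dagger$ takes the empty state to the even pair state, and that state to the full state, with amplitude one. It takes each of the four one electron states to a three electron state with amplitude $1/\sqrt2$. With $x=\xi/T$ and $j=J/T$, the spectral representation gives
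\begin{gather}
\chi=\frac{f(x,j)}{T},\qquad f=\frac\nu z,\qquad z=2\cosh2x+8\cosh x+4+2\cosh j,\nonumber\\
\nu=\frac{e^{2x}-e^j}{2x-j}+\frac{e^j-e^{-2x}}{2x+j}+\frac{2\sinh x}{x}. \label{chi}
\end{gather}
The function $f$ is even in $x$, and $f(x,0)=\tanh(x/2)/2x$ is the BCS kernel. The inequality $(e^a-e^b)/(a-b)\le(e^a+e^b)/2$ shows that $0<f\le1$.

In the occupation basis, with the phases of the pair states suitably fixed, $b_\alpha$ and $e^{-\tau h}$ have nonnegative entries. Thus $\chi_{12}\ge0$. Also $\chi_{11}-\chi_{12}\ge0$, since it is the susceptibility of $(b_1-b_2)/\sqrt2$.

\subsection{A bound on the nonlinear response}

To exclude a first order transition we must control the cell in a pairing field of any strength. Define the entire function
\[
Z(\Delta_1,\Delta_2)=\Tr\exp\Big\{-\frac1T\Big[h-\sum_\alpha\Delta_\alpha(b_\alpha+b_\alpha^\dagger)\Big]\Big\}.
\]
We first show that $Z\ne0$ when $\re\Delta_1>0$ and $\re\Delta_2>0$. For equal fields this is, after a pseudospin rotation, a case of the fermionic Lee--Yang theorem of Rayudu, Misawa, Zhao and Takahashi \cite{rmzt}. We need two fields and give a short proof. It uses an indefinite quadratic form, as theirs does, and a contraction of the Lieb--Sokal type \cite{ls}.

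For a single layer, with electron number $n$ and $\epsilon=1/(mT)$, let
\[
Q=\Tr\prod_{s=1}^m e^{-\epsilon\xi(n-1)}(1+x_sb^\dagger)(1+y_sb),\qquad \re x_s>0,\quad\re y_s>0.
\]
The two singly occupied states contribute $2$. On the other two states the product is a matrix $U$ with $\det U=1$. Therefore $Q=2+\Tr U=\det(1+U)$. The three factors, read from the right, act on a vector $(u,v)$ as
\[
v\mapsto v+y_su,\qquad u\mapsto u+x_sv,\qquad (u,v)\mapsto(e^{-\epsilon\xi}u,e^{\epsilon\xi}v).
\]
They change $\re(\bar uv)$ by $|u|^2\re y_s$, $|v|^2\re x_s$ and $0$. So $U$ strictly increases $\re(\bar uv)$ for every nonzero vector. It cannot have the eigenvalue $-1$, and $Q\neq0$.

Now let $P$ be affine in each of its variables, and nonzero when all of them have positive real part. For $a>0$ the polynomial $P+a\,\partial_x\partial_yP$ has the same properties. For if it vanished at such a point, then $P(x+w,y+w)$ would be a quadratic in $w$ whose roots have product $-a$. One root would have $\re w\ge0$, which is impossible.

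Start from $Q(x,y)Q(x',y')$ and apply $(1+\epsilon J\partial_{x_s}\partial_{y'_s})(1+\epsilon J\partial_{y_s}\partial_{x'_s})$ for every $s$. Then set $x_s=y_s=\epsilon\Delta_1$ and $x'_s=y'_s=\epsilon\Delta_2$. Each time slice becomes $1-\epsilon[h-\sum\Delta_\alpha(b_\alpha+b_\alpha^\dagger)]+O(\epsilon^2)$. These zero free functions converge to $Z$ locally uniformly as $m\to\infty$. Since $Z>0$ for real fields, Hurwitz's theorem proves the claim.

We next use the zeros in the manner of Newman \cite{newman}. Fix $e_1,e_2>0$ with $e_1^2+e_2^2=1$. The function $Z(se_1,se_2)$ is of exponential type in $s$. It is even, because $e^{i\pi n_k/2}$ reverses the sign of $b_\alpha$. Its zeros $\pm iy_p$ are imaginary, with $0<y_1\le y_2\le\dots$. Hadamard's factorization and second order perturbation theory give
\[
\frac{Z(se)}{Z(0)}=\prod_p\Big(1+\frac{s^2}{y_p^2}\Big),\qquad
q:=\sum_p\frac1{y_p^2}=\frac{\chi_{11}+2e_1e_2\chi_{12}}T\in\Big[\frac\chi{2T},\frac\chi T\Big].
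\]
At $s=y_1$ the logarithm of the product is at least $qy_1^2/2$, since $\ln(1+v)\ge v/2$ on $[0,1]$. It is at most $\sqrt2\,y_1/T$, since the field term has norm at most $\sqrt2\,s$. Hence $y_1^2\le32/\chi^2$.

Put $G(v)=v-\ln(1+v)$, which is nonnegative, increasing and convex for $v\ge0$. The logarithm of the product equals $qs^2-\sum_pG(s^2/y_p^2)$. Keeping only $p=1$, we obtain
\begin{equation}
\ln\frac{Z(\Delta)}{Z(0)}\le\frac{\chi|\Delta|^2}{T}-G\Big(\frac{\chi^2|\Delta|^2}{32}\Big),\qquad|\Delta|^2=|\Delta_1|^2+|\Delta_2|^2. \label{key}
\end{equation}
By continuity this holds for all $\Delta_\alpha\ge0$. It also holds for the Hermitian coupling $\Delta_\alpha b_\alpha^\dagger+\bar\Delta_\alpha b_\alpha$ with complex fields, because each term of the Dyson series is bounded in modulus by the same term with $|\Delta_\alpha|$.

\section{Non resonant pair tunneling and the onset of long range order}

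We measure order as Yang did \cite{yang}. Let $N\Psi_N$ be the largest eigenvalue of $\langle b_i^\dagger b_j\rangle$ in the Gibbs state of $H$, so that $0\le\Psi_N\le2$. Regard $K=V+S$ as an integral operator on the Brillouin zone, with measure $d^2k/(2\pi)^2$, and define
\begin{equation}
\Lambda(T)=\sup\operatorname{spec}\big(\chi^{1/2}K\chi^{1/2}\big),\qquad\chi_k=f(\xi_k/T,J/T)/T. \label{Lam}
\end{equation}
This is continuous in $T$.

The largest eigenvalue of the finite matrix $\chi^{1/2}\cK\chi^{1/2}$ tends to $\Lambda$. To see this, note that its layer even and layer odd blocks have kernels $V+S$ and $V-S$. If $\Gamma\ge0$, then $S$ is a positive operator. If $V(k,k')\ge0$, then $|V-S|\le V+S$ entry by entry. In either case the even block contains the largest eigenvalue. Moreover $K$ is a uniform limit of finite sums of separable terms, whose Gram matrices on the lattice are convergent Riemann sums.

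In this section $T$ lies in a fixed compact subset of $(0,\infty)$, on which $0<\chi_-\le\chi_k\le\chi_+$. The positive constants $c,C$ do not depend on $N$ or $T$. Write $F(H)=-T\ln\Tr e^{-H/T}$, and let
\[
D(\cK)=[F(H_0)-F(H_0-W)]/N
\]
be the free energy gained from the kernel $\cK$. We repeatedly use the Peierls--Bogoliubov inequality $F(H')\le F(H)+\langle H'-H\rangle_H$.

\subsection{Upper bound on the gain}

We use the approximating Hamiltonian theorem of Bogoliubov Jr.\ \cite{bog} in the following form. Suppose that $|F(H_0)|/N$, $\|O_a\|$, $\|[H_0,O_a]\|$, $N\|[O_a,O_b]\|$ and $N\|[O_a,O_b^\dagger]\|$ are bounded by a constant, for $a,b=1,\dots,n$. Then for $g>0$
\begin{equation}
F\Big(H_0-gN\sum_aO_a^\dagger O_a\Big)=\min_{\zeta\in\mathbb C^n}\Big\{F\Big(H_0-N\sum_a(\zeta_aO_a^\dagger+\text{h.c.})\Big)+\frac{N|\zeta|^2}g\Big\}+o(N). \label{ahm}
\end{equation}
The error bound depends only on $n$, $g$, $T$ and that constant.

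Let $\cK'$ be any sequence of Hermitian kernels of bounded trace norm. Suppose that the largest eigenvalue of $X=\chi^{1/2}\cK'\chi^{1/2}$ is at most $g+o(1)$, with $g\ge1$. Fix $\delta>0$. The number of eigenvalues of $X$ above $\delta$ is bounded in $N$. Let $\phi_a$ be the corresponding orthonormal eigenvectors, and put $O_a=N^{-1/2}\sum_i\bar\phi_a(i)\chi_i^{-1/2}b_i$. For large $N$,
\[
\sum_{ij}\cK'_{ij}b_i^\dagger b_j\le(g+\delta)N\sum_aO_a^\dagger O_a+2N\delta/\chi_-.
\]
The hypotheses of (\ref{ahm}) follow from the Cauchy--Schwarz inequality, since operators in different cells commute.

The Hamiltonian on the right of (\ref{ahm}) is a sum over cells, with fields $\Delta_i=N^{1/2}\chi_i^{-1/2}\sum_a\zeta_a\phi_a(i)$. These satisfy $\sum_i\chi_i|\Delta_i|^2=Nu$, where $u=|\zeta|^2$. Apply (\ref{key}) to each cell and Jensen's inequality to the sum over cells. This gives
\[
\limsup_ND(\cK')\le\sup_{u\ge0}\Big\{\Big(1-\frac1{g+\delta}\Big)u-TG\Big(\frac{\chi_-u}{32}\Big)\Big\}+\frac{2\delta}{\chi_-}.
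\]
For $0\le\theta\le1/2$ we have $\sup_v[\theta v-G(v)]=-\theta-\ln(1-\theta)\le\theta^2$. Letting $\delta\to0$, we find that for $g-1$ sufficiently small
\begin{equation}
\limsup_ND(\cK')\le C(g-1)^2. \label{up}
\end{equation}

\subsection{Lower bound on the gain}

Taking the Gibbs state of $H_0$ as a trial state gives $D(\cK)\ge-O(1/N)$, because only terms within one cell contribute.

Suppose now that $\Lambda>1$. Let $u_k$ be a real top eigenvector of $N^{-1}K\chi$, normalized by $\sum_k\chi_ku_k^2=N$. It is bounded uniformly, because the kernel $K$ is bounded. Use as trial state the Gibbs state of $H_0-s\sum_{\alpha k}u_k(b_{\alpha k}+b_{\alpha k}^\dagger)$. This is a product over cells, with $\langle b_{\alpha k}\rangle=s\chi_ku_k+O(s^3)$. Per site, and up to $O(s^4)+o(1)$, the field lowers the free energy by $2s^2$, removing the field energy costs $4s^2$, and $\langle W\rangle$ equals $2\Lambda s^2$. Thus $D(\cK)\ge2(\Lambda-1)s^2-Cs^4-o(1)$. Choosing $s^2$ to be a small multiple of $\Lambda-1$, and writing $a_+=\max(a,0)$, we have in all cases
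\begin{equation}
\liminf_ND(\cK)\ge c(\Lambda-1)_+^2. \label{low}
\end{equation}

\subsection{The order parameter}

Choose a unit vector $\phi$ with $\sum\phi_i\bar\phi_j\langle b_i^\dagger b_j\rangle=N\Psi_N$. Adding $\eta\phi\phi^\dagger$ to $\cK$, with $\eta>0$, raises the largest eigenvalue of $\chi^{1/2}\cK\chi^{1/2}$ by at most $\eta\chi_+$. The Peierls--Bogoliubov inequality, (\ref{up}) and (\ref{low}) give
\[
\eta\Psi_N\le D(\cK+\eta\phi\phi^\dagger)-D(\cK)+o(1)\le C(\Lambda+\eta\chi_+-1)_+^2+o(1),
\]
provided the last bracket is small. If $\Lambda\le1$, letting $\eta\to0$ after $N\to\infty$ shows that $\Psi_N\to0$. If $\Lambda-1$ is small and positive, the choice $\eta=\Lambda-1$ gives $\limsup\Psi_N\le C(\Lambda-1)$. For larger $\Lambda$ the same bound follows from $\Psi_N\le2$.

Conversely, let $\Lambda>1$. By (\ref{up}) with $g=1$ we have $D(\cK/\Lambda)\le o(1)$. Therefore
\[
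\Big(1-\frac1\Lambda\Big)\frac{\langle W\rangle}N\ge D(\cK)-D(\cK/\Lambda)-o(1)\ge c(\Lambda-1)^2-o(1).
\]
Since $\langle W\rangle\le\|\cK\|_1N\Psi_N$, this gives $\liminf\Psi_N\ge c(\Lambda-1)$. We have proved the following.

\begin{theorem}
Assume (A) and (B). Uniformly for $T$ in compact subsets of $(0,\infty)$, the Gibbs state of (\ref{H}) satisfies
\[
c\,(\Lambda(T)-1)_+\le\liminf_{N\to\infty}\Psi_N\le\limsup_{N\to\infty}\Psi_N\le C\,(\Lambda(T)-1)_+ .
\]
Long range order is present if and only if $\Lambda(T)>1$, and it sets in continuously.
\end{theorem}

Accordingly we define $T_c=\sup\{T:\Lambda(T)>1\}$, with $T_c=0$ if the set is empty. Since $\chi\le1/T$, we have
\begin{equation}
T_c\le\|K\|, \label{crude}
\end{equation}
however large $J$ is. This already rules out (\ref{old}) when the off-diagonal couplings are weak.

\section{The scale of $T_c$ at weak coupling}

\subsection{The function $\Phi$}

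For $x\ge j+1$, dividing $\nu$ and $z$ by $e^{2x}$ gives $f=(2x-j)^{-1}+O(e^{-x})$, uniformly in $j$. With $E=J+T$ it follows that
\begin{equation}
\Big|\chi-\frac1{2|\xi|}\Big|\le\frac{CE}{\xi^2}\qquad\text{for }|\xi|\ge E. \label{tail}
\end{equation}
We may therefore define the continuous function
\begin{equation}
\Phi(j)=\int_{-\infty}^\infty\big[f(x,j)-f(x,0)\big]\,dx. \label{Phi}
\end{equation}
We also need the BCS integral $\int_0^X\tanh(y/2)\,dy/y=\ln(a_0X)+O(e^{-X})$, where $a_0=2e^\gamma/\pi$.

From (\ref{chi}), $\partial_jf(x,0)=\tanh^2(x/2)/4x^2$, and $|\partial_jf|\le C/(1+x^2)$ for $j\le1$. Using $\int_0^\infty y^{-2}\tanh^2y\,dy=14\zeta(3)/\pi^2$, we get
\begin{equation}
\Phi(j)=\frac{7\zeta(3)}{2\pi^2}\,j+o(j)\qquad(j\to0). \label{small}
\end{equation}

For $j\ge1$ and $x\ge0$, put $y=2x-j$ and divide $\nu$ and $z$ by $e^{2x}+e^j$. Every term that we omit is $O(e^x)$ before this division, so
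\[
f=\frac{\tanh(y/2)}y+\frac1{(1+e^y)(y+2j)}+O\Big(\frac{e^{-j/2}}{\cosh(y/2)}\Big).
\]
The integral of $f$ over $|x|\le X$ equals the integral of this expression over $-j\le y\le2X-j$. As $X\to\infty$, the first term gives $\ln(a_0j)+\ln(2a_0X)+O(e^{-j})$. In the second, the Fermi factor differs from a step by an odd, exponentially decaying function, so that term gives $\ln2+O(j^{-2})$. Subtracting $\ln(a_0X)$, we find
\begin{equation}
\Phi(j)=\ln\frac{8e^\gamma j}\pi+O(j^{-2})\qquad(j\to\infty). \label{large}
\end{equation}
In particular $\Phi$ is bounded below. The extra logarithm has a simple origin. Each of the two surfaces $\xi=\pm J/2$ found in Ref.~\cite{sa} contributes a full Cooper logarithm.

\subsection{The equation for $T_c$}

Let $\Gamma$ have finite range. Then $K(k,k')=\sum_{ab}\kappa_{ab}v_a(k)v_b(k')$, where $\kappa$ is a real symmetric matrix and the $v_a$ are finitely many linearly independent real functions. We keep $\xi_k$ and the $v_a$ fixed. Define the matrices
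\[
\rho_{ab}(\xi)=\int\frac{d^2k}{(2\pi)^2}\,v_av_b\,\delta(\xi-\xi_k),\qquad M=\int\rho(\xi)\chi(\xi)\,d\xi.
\]
Then $M$ is positive definite, and a positive $\Lambda$ is the largest eigenvalue of $\kappa M$. Assume that $\rho$ is twice continuously differentiable near $\xi=0$, and choose the energy unit so that this holds on $[-1,1]$.

As in ordinary BCS theory \cite{fhns}, the coupling constant is the largest eigenvalue $\lambda$ of the Fermi surface matrix $\kappa\rho(0)$. By weak coupling we mean
\begin{equation}
\lambda\to0^+,\qquad\|\kappa\|+J\le A\lambda, \label{weak}
\end{equation}
with $A$ arbitrary but fixed. Constants may now depend on $A$, $\xi_k$ and the $v_a$. Let $T_0$ be the transition temperature given by (\ref{Lam}) with the same $K$ and with $J=0$.

By (\ref{crude}) only $T=O(\lambda)$ matters, so $E=O(\lambda)$. Equations (\ref{tail}) and (\ref{Phi}) give
\[
\int_{-1}^1\chi\,d\xi=L+O(E),\qquad L=\ln\frac{a_0}T+\Phi\Big(\frac JT\Big).
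\]
Put $\tilde\rho(\xi)=\frac12[\rho(\xi)+\rho(-\xi)]-\rho(0)\,1_{|\xi|\le1}$. This has finite total weight and is $O(\xi^2)$ near zero. Since $\chi$ is even, $M=\rho(0)\int_{-1}^1\chi+\int\tilde\rho\chi$. In the last integral, replace $\chi$ by $1/(2|\xi|)$. The error is $O(E)$ from $|\xi|\ge E$, by (\ref{tail}), and $O(E^2(1+|L|))$ from $|\xi|<E$. Hence
\begin{equation}
M=L\rho(0)+R+O(E+E^2|L|),\qquad R=\int\frac{\tilde\rho(\xi)}{2|\xi|}\,d\xi, \label{M}
\end{equation}
where $R$ does not depend on $J$ or $T$.

Since $\Lambda\le\|\kappa\|\|M\|$, the inequality $\Lambda\ge1$ requires $L\ge c/\lambda$. In that range $M=L[\rho(0)+O(\lambda)]$. As $\kappa/\lambda$ is bounded, continuity of eigenvalues gives $\Lambda=\lambda L\,(1+o(1))$. Also $L\to\infty$ as $T\to0$. So $T_c>0$, $\Lambda(T_c)=1$, and the value $L_c$ of $L$ at $T_c$ obeys $\lambda L_c\to1$. The same holds for $T_0$ and $L_0=\ln(a_0/T_0)$. At both temperatures the error in (\ref{M}) is thus $O(E)$.

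Let $M_s$, $0\le s\le1$, interpolate linearly from the matrix $M$ at $(0,T_0)$ to the matrix $M$ at $(J,T_c)$. Then
\[
\lambda M_s=\rho(0)+o(1),\qquad \frac{dM_s}{ds}=(L_c-L_0)\rho(0)+O(J+T_c+T_0).
\]
The largest eigenvalue $\mu(s)$ of $\kappa M_s$ equals $1$ at both ends and is $1+o(1)$ in between. It is also the largest eigenvalue of the symmetric analytic family $M_s^{1/2}\kappa M_s^{1/2}$. So it is continuous and piecewise analytic, with
\[
\mu'(s)=\mu(s)\,\frac{y\cdot(dM_s/ds)\,y}{y\cdot M_sy},\qquad\kappa M_sy=\mu(s)y,\quad|y|=1.
\]
The eigenvalue equation gives $y=(\kappa/\lambda)\rho(0)y+o(1)$. Hence $|\rho(0)y|\ge1/(2A)$, and since $\rho(0)$ is positive semidefinite, $y\cdot\rho(0)y\ge c$. If $|L_c-L_0|$ exceeded a sufficiently large multiple of $J+T_c+T_0$, then $\mu'$ would have one strict sign throughout. That contradicts $\mu(0)=\mu(1)$. Therefore $L_c-L_0=O(J+T_c+T_0)$.

With $j=J/T_c$, this result reads $\ln j+\Phi(j)=\ln(J/T_0)+o(1)$ for $J>0$. It follows that $j\to\infty$ when $J/T_0\to\infty$, and $j\to0$ when $J/T_0\to0$. Inserting (\ref{large}) and (\ref{small}) completes the proof of our second theorem.

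\begin{theorem}
Assume (A) and (B), with $\Gamma$ of finite range and $\rho$ twice continuously differentiable near the Fermi level. In the limit (\ref{weak}), $T_0=\exp[-(1+o(1))/\lambda]$ and
\begin{equation}
\ln\frac{T_c}{T_0}=\Phi\Big(\frac J{T_c}\Big)+O(J+T_c+T_0). \label{law}
\end{equation}
The function $\Phi$, given by (\ref{chi}) and (\ref{Phi}), does not depend on the band, the pairing symmetry or the disorder. If $J/T_0\to\infty$, then
\[
T_c=\Big(\frac{8e^\gamma}\pi\,J\,T_0\Big)^{1/2}(1+o(1)).
\]
If $J/T_0\to0$, then $\ln(T_c/T_0)=[7\zeta(3)/2\pi^2+o(1)]\,J/T_0+O(T_0)$.
\end{theorem}

When $J$ is comparable to $\lambda$, this gives $T_c=\exp[-(1+o(1))/2\lambda]$. The transition temperature is then exponentially larger than $T_0$ and exponentially smaller than $J/4$.

\section{Application to anion disorder and to domains}

\subsection{Uncorrelated disorder}

Baskaran proposed that misoriented anions in organic superconductors reverse the sign of the local hopping. Accordingly, let $t_\perp(r)=-t_0$ with probability $p$ and $+t_0$ otherwise, independently at each site. With $J_0=t_0^2/t$,
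\[
J=(1-2p)^2J_0,\qquad S(k,k')=\sigma^2/t=4p(1-p)J_0.
\]
Take a band with square symmetry and $V=V_0w(k)w(k')$, where $V_0>0$ and $w$ is odd under a quarter turn, as for $d$-wave pairing. Then $\int\chi w=0$, and at every coupling strength
\begin{equation}
\Lambda=\max\Big\{V_0\int\frac{d^2k}{(2\pi)^2}\,w^2\chi,\ \ \frac{\sigma^2}t\int\frac{d^2k}{(2\pi)^2}\,\chi\Big\}. \label{dwave}
\end{equation}
As long as the first entry sets the transition, $T_c$ depends on the disorder \emph{only} through $\langle t_\perp\rangle$. This holds for any bounded uncorrelated disorder, and it is an exact form of Baskaran's qualitative statement.

At weak coupling the first entry sets the transition for all $p$ if $J_0$ is smaller, by a fixed factor, than $V_0$ times the Fermi surface average of $w^2$. This follows by applying $\Lambda=\lambda L(1+o(1))$ to each entry. Then $T_0$ is the transition temperature of one isolated layer, and Theorem 2 gives
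\begin{equation}
\frac{T_c(p)}{T_c(0)}\to|1-2p|\qquad\text{when}\quad(1-2p)^2J_0/T_0\to\infty. \label{cusp}
\end{equation}
Equation (\ref{old}) would give $(1-2p)^2$. The cusp in (\ref{cusp}) is rounded when $|1-2p|$ is of order $(T_0/J_0)^{1/2}$, and $T_c(1/2)=T_0$.

\subsection{Domains and the largest possible $T_c$}

We first show that $f(x,j)\le1/(4-j)$ for $0\le j<4$. Write
\[
\nu=2\int_0^1\big[e^{sj}\cosh(2(1-s)x)+\cosh(sx)\big]ds,
\]
and compare the coefficients of $x^{2m}/(2m)!$ in $(4-j)\nu$ and in $z$. For $m\ge1$,
\[
\int_0^1e^{sj}(1-s)^{2m}ds=\sum_{n\ge0}\frac{(2m)!\,j^n}{(n+2m+1)!}\le\frac4{(2m+1)(4-j)}.
\]
So the coefficient in $(4-j)\nu$ is at most $8(4^m+1)/(2m+1)$. This is less than the coefficient $2\cdot4^m+8$ in $z$. For $m=0$,
\[
(4-j)\,\nu(0,j)=16+\sum_{n\ge2}\frac{2(3-n)}{(n+1)!}\,j^n\le16+\frac{j^2}3\le z(0,j).
\]
This proves the inequality.

In real space, $S$ is multiplication by $\Gamma(r)/t$, so $\|S\|=\sigma^2/t$. For $4T>J$ we obtain $\Lambda\le(\|V\|+\sigma^2/t)/(4T-J)$. Thus $\Lambda\le1$ whenever $4T\ge\|V\|+\langle t_\perp^2\rangle/t$ and $4T>J$.

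Now set $V=0$, and let $t_\perp=\pm t_0$ be constant on $\ell\times\ell$ blocks, with independent, equally likely signs. Then $J=0$ and
\[
\Gamma(r)=t_0^2\,(1-|r_x|/\ell)_+(1-|r_y|/\ell)_+.
\]
As $\ell\to\infty$, $S$ converges strongly to $t_0^2/t$ times the identity. At $J=0$ the susceptibility $\chi$ takes its maximum $1/(4T)$ on the Fermi surface. Hence $\liminf_\ell\Lambda\ge t_0^2/(4tT)$, which exceeds one for every $T<t_0^2/4t$. For uniform hopping, by contrast, $K=0$. We collect these results.

\begin{theorem}
Under (A) and (B), at any coupling strength,
\[
T_c\le\frac14\Big(\|V\|+\frac{\langle t_\perp^2\rangle}t\Big).
\]
For $V=0$, the supremum of $T_c$ over all such disorder with a given $\langle t_\perp^2\rangle$ is exactly $\langle t_\perp^2\rangle/4t$. It is approached by random domains of growing size with $\langle t_\perp\rangle=0$, whereas uniform hopping gives $T_c=0$.
\end{theorem}

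The limit $N\to\infty$ is taken here before $\ell\to\infty$. A kernel of small positive width couples macroscopically many cells, and a strictly diagonal kernel couples none.

\section{Relation to the theorems of Baskaran and Anderson}

The mean field treatment behind (\ref{old}) replaces $\chi$ by $\chi_0/(1-J\chi_0)$, where $\chi_0$ is the BCS kernel. That expression diverges on the Fermi surface at $T=J/4$. The exact susceptibility (\ref{chi}) belongs to a system with sixteen states and never exceeds $1/T$. The divergence is therefore an artifact, and $J$ sets only the scale of the spin gap crossover of Refs.~\cite{as,sa}. The gap equation for a broadened kernel with no diagonal part, used in Ref.~\cite{fs}, linearizes to the case $J=0$ of our criterion.

Baskaran's identification of $\langle t_\perp\rangle$ as the variable that controls resonant tunneling is correct. Equation (\ref{dwave}) makes it exact, and gives an analogue for this model of Anderson's theorem on dirty superconductors \cite{pwa}: in a channel orthogonal to the $s$-wave one, uncorrelated disorder at fixed $\langle t_\perp\rangle$ has no effect at all. His two quantitative conclusions change. At weak coupling the quadratic law (\ref{old}) is replaced by (\ref{law}) and (\ref{new}). A vanishing average does not force a small $T_c$, since correlated disorder with zero average comes arbitrarily close to the largest value allowed.

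These results concern the reduced bilayer Hamiltonian (\ref{H}), which keeps only pairs of zero total momentum and so can order in two dimensions. We have not derived it from a microscopic model, and we have made no fit to data. Measurements of the c-axis penetration depth argue against ILPT as the main mechanism in some single layer cuprates \cite{exp}. Where the model does apply, the linear dependence (\ref{cusp}) distinguishes its exact solution from its mean field approximation.

\end{document}
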